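\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ee}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\myStep}[2]{\medskip\noindent{\bf Step #1} --- #2\\}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Non-existence of extended normal forms for multi-dimensional border-collision bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
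The border-collision normal form is the piecewise-linear map used in place of a piecewise-smooth map when a fixed point meets a switching manifold. We show that for robust chaos it is typically not topologically conjugate to the original map, and that no finite number of extra terms can repair this. The result applies to an open set of linear parts in every dimension $n \ge 2$, including for $n=2$ the whole robust chaos region of Banerjee, Yorke, and Grebogi. For almost every choice of analytic higher-order terms, and at every parameter value just past the bifurcation, the map is not conjugate near its attractor to any member of a prescribed countable list of finite-parameter Lipschitz families. It is not even a factor of one. In particular there is no piecewise-polynomial normal form, of any degree or dimension.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A normal form replaces a class of bifurcating systems with one explicit family having finitely many parameters, and the replacement is justified by a local conjugacy. At a border-collision bifurcation a fixed point of a continuous piecewise-smooth map runs into a switching manifold, and the family in general use is obtained by discarding all nonlinear terms. Here we prove that in two or more dimensions, for bifurcations that create robust chaos, there is typically no conjugacy to this family. The same is true of any other family with finitely many parameters.

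The border-collision normal form \cite{NuYo92,Si16}, with its bifurcation parameter scaled to $1$, is
\begin{equation}
g(x) = \begin{cases} A_L x + e_1, & x_1 \le 0, \\ A_R x + e_1, & x_1 \ge 0, \end{cases}
\qquad
A_J = \begin{bmatrix} a_1^J & 1 & & \\ a_2^J & & \ddots & \\ \vdots & & & 1 \\ a_n^J & & & \end{bmatrix},
\label{eq:g}
\end{equation}
where $x \in \R^n$, $J \in \{L,R\}$, and $e_1,\ldots,e_n$ is the standard basis. It has chaotic attractors on open sets of parameters \cite{BaYo98,GhSi24,GlSi21,Mi80}, and chaos survives when the nonlinear terms are restored \cite{GhSi24,SiGl24}. Such results transfer one property at a time from $g$ to the original map. A conjugacy would transfer all topological properties at once.

Glendinning and Simpson \cite{GlSi24} began a conjugacy theory for these bifurcations. For $n=1$, when only fixed points and period-two solutions are involved, they obtained differentiable conjugacies to an {\em extended normal form} with one extra quadratic term. They raised the problem of conjugacy in higher dimensions, where they knew of no results, and suggested topological conjugacy as the likely notion of equivalence in the presence of chaos. Theorem \ref{th:main} below solves this problem, in the negative, for robust chaos.

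There were earlier signs of this outcome. Planar attractors are described symbolically by a pruning front, or by infinitely many kneading sequences \cite{BoSt23,CvGu88,Is97}, and Misiurewicz and \v{S}timac \cite{MiSt18} gave numerical evidence that some Lozi-like maps have kneading sequences that no Lozi map has. But infinitely many invariants need not be independent. Also, to exclude an arbitrary family one must know how regularly the invariants depend on its parameters.

For smooth diffeomorphisms, examples with infinitely many moduli were given by Robinson and Williams \cite{RoWi73} and Palis \cite{Pa78}, and at zero entropy by Hazard, Martens, and Tresser \cite{HaMa17}. Degenerate periodic orbits and tangencies obstruct finite-parameter descriptions in Newhouse domains \cite{GoSh93,Ka00}. These results do not apply here: our maps have at most $2^k$ points of period $k$, and only saddles away from the switching manifold. Moreover, we need a statement about almost every map and every small value of the bifurcation parameter.

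Our proof has three parts. First we show that each map near $g$ has arbitrarily many orbits that meet the switching manifold once and otherwise keep a fixed distance from it. This is an analogue of Newhouse's persistent tangencies \cite{Ne79}, obtained by a nested construction in the manner of Schmidt's games \cite{Sc66}. Second, the map folds at these orbits, and we show that if two maps can follow one another's orbits for $m$ iterations then their folds have the same heights up to an error exponentially small in $m$. Third, two members of a Lipschitz family follow one another for a time proportional to the logarithm of the reciprocal of the distance between their parameters. So if a normal form existed, arbitrarily many independent heights would be H\"older functions of its parameters, and Hausdorff dimension forbids this.

The main theorem is stated in \S\ref{sec:main}, and \S\ref{sec:cones} collects the hyperbolic estimates. Orbits that avoid the switching manifold are constructed in \S\ref{sec:avoid}, and orbits that meet it once in \S\ref{sec:once}. The proof is completed in \S\ref{sec:count}. We comment on the hypotheses in \S\ref{sec:remarks} and conclude in \S\ref{sec:conc}. Subscripts on vectors denote components, and superscripts on vectors denote time.

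\section{Main results}
\label{sec:main}

Let $n \ge 2$ and $\Sigma = \{ x \in \R^n \mid x_1 = 0 \}$. We consider
\begin{equation}
f(x;\mu) = \begin{cases} f_L(x;\mu), & x_1 \le 0, \\ f_R(x;\mu), & x_1 \ge 0, \end{cases}
\qquad
f_J(x;\mu) = A_J x + \mu e_1 + O\big( (\|x\| + |\mu|)^2 \big),
\label{eq:f}
\end{equation}
where $f_L$ and $f_R$ are $C^2$ near $(x;\mu) = (0;0)$ and agree on $\Sigma$. Under the usual non-degeneracy conditions a border-collision bifurcation can be put in this form by a change of coordinates \cite{Si16}. We write $g_L$ and $g_R$ for the pieces of $g$. A {\em trapping region} is a compact set that maps into its interior.

\begin{definition}
\label{df:R}
Let $\cR_n$ be the set of parameter points of \eqref{eq:g} for which
\begin{enumerate}
\item[(i)] $a_1^L > 1 + \sum_{i \ge 2} |a_i^L|$ and $a_1^R < -1 - \sum_{i \ge 2} |a_i^R|$,
\item[(ii)] $a_2^L a_2^R > 0$, and there is $r \in (0,\frac13)$ such that $|a_2^J| > r^2 + r |a_1^J| + \sum_{i \ge 3} r^{2-i} |a_i^J|$ for $J = L,R$,
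\item[(iii)] $g$ has a trapping region $\Omega$ that contains the fixed point $X$ of $g_R$.
\end{enumerate}
\end{definition}

The set $\cR_n$ is open. By (i), $X_1 > 0$, and the only other fixed point of $g$ lies in $x_1<0$ and has an unstable ray that escapes to infinity. Thus by Brouwer's theorem any convex trapping region contains $X$.

For $n = 2$ it is customary to write $a_1^J = \tau_J$ and $a_2^J = -\delta_J$, and (ii) just says $\delta_L \delta_R > 0$. The robust chaos region of Banerjee, Yorke, and Grebogi \cite{BaYo98} is given by
\[
0 < \delta_L < \tau_L - 1, \quad 0 < \delta_R < -\tau_R - 1, \quad
\delta_R > \big( \tau_R + \delta_L + \delta_R - (1+\tau_R) \lambda \big) \lambda,
\]
where $\lambda$ is the larger eigenvalue of $A_L$. Throughout this region $g$ has a triangular trapping region \cite[\S3]{GlSi21}, so the whole region lies in $\cR_2$. So do the Lozi maps for which Misiurewicz \cite{Mi80} obtained a strange attractor.

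For any $n$, if $a_1^L = -a_1^R = \frac32$ and the other parameters are zero, then the box $-1 \le x_1 \le \frac65$, $|x_i| \le \frac{1}{10 i}$ ($i \ge 2$) is a trapping region. Making $a_2^L = a_2^R$ small and non-zero shows that $\cR_n \ne \varnothing$.

Next we say what is allowed as a normal form.

\begin{definition}
\label{df:model}
A {\em finite-parameter family} is a locally Lipschitz function $G(y;p) \in \R^{n'}$ defined on an open subset of $\R^{n'} \times \R^d$, for some $n'$ and $d$. Let $\hat f$ be a continuous map with a compact invariant set $\Lambda$. The member $G_p = G(\cdot;p)$ {\em models $\hat f$ near $\Lambda$} if there are an open set $V$ in the domain of $G_p$, a compact set $K \subset V$ with $G_p(K) \subset K$, and a continuous function $h$ from $V$ to the domain of $\hat f$, such that $h(K) = \Lambda$ and
\[
h(G_p(y)) = \hat f(h(y)) \qquad \text{whenever $y, G_p(y) \in V$}.
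\]
\end{definition}

If $\hat f$ on a neighbourhood $U$ of $\Lambda$ is topologically conjugate to $G_p$ on an open set, then $G_p$ models $\hat f$ near $\Lambda$: take for $h$ the inverse of the conjugacy restricted to $U \cap \hat f^{-1}(U)$. Modelling is much weaker than conjugacy, since $h$ need not be one-to-one or respect $\Sigma$, and $n'$ need not equal $n$.

To give a meaning to typical higher-order terms we use a probe in the spirit of \cite{HuSa92}. Fix any numbers $b_\alpha \in (0,1]$, indexed by the multi-indices with $|\alpha| \ge 2$. Give $\cT = \prod_\alpha [-b_\alpha,b_\alpha]$ the product topology and the product of the uniform probability measures. For $t \in \cT$ let
\begin{equation}
f^t(x;\mu) = f(x;\mu) + \sum_{|\alpha| \ge 2} t_\alpha x^\alpha \, e_1 .
\label{eq:ft}
\end{equation}
The added terms are analytic near $0$ and do not alter the linear part. For small $\mu > 0$ the set $\mu \Omega$ is a trapping region for $f^t(\cdot;\mu)$. The intersection $\Lambda(t,\mu)$ of its forward images is the attracting set created in the bifurcation.

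\begin{theorem}[No finite-parameter normal form]
\label{th:main}
Let $n \ge 2$ and let $f$ be of the form \eqref{eq:f} with linear part in $\cR_n$. There exists $\mu_0 > 0$ with the following property. For any countable collection of finite-parameter families there is a meagre set $\mathcal{N} \subset \cT$ of measure zero such that, for all $t \in \cT \setminus \mathcal{N}$ and {\em all} $\mu \in (0,\mu_0)$, no member of any of the families models $f^t(\cdot;\mu)$ near $\Lambda(t,\mu)$.
\end{theorem}

Nothing is assumed about how $p$, $h$, or $V$ would vary with $\mu$. A continuous map with two polynomial pieces that meet on $y_1=0$ can be written as $Q_0(y) + |y_1| Q_1(y)$, with $Q_0$ and $Q_1$ polynomial maps. Listing these by dimension and degree gives countably many finite-parameter families, and hence the following.

\begin{corollary}
\label{co:main}
In the setting of Theorem \ref{th:main}, for almost every $t$, and for a residual set of $t$, there is no $\mu \in (0,\mu_0)$ for which $f^t(\cdot;\mu)$ is topologically conjugate on a neighbourhood of $\Lambda(t,\mu)$ to a map of the form $Q_0(y) + |y_1| Q_1(y)$. In particular it is not conjugate to the border-collision normal form, with any values of its parameters, or to any extension of it by polynomial terms.
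\end{corollary}

The same argument covers all maps that can be written down with real constants and finitely many sums, products, maxima, and minima.

\section{Cones and itineraries}
\label{sec:cones}

\subsection{Perturbations of the normal form}

Fix $g$ in $\cR_n$, with $\Omega$ and $r$ as in Definition \ref{df:R}. Choose $\theta \in (1,\frac65]$ and $0 < r_1 < r < r_2 < \frac13$ so that, for $J = L,R$,
\begin{equation}
|a_1^J| > 1 + \sum_{i \ge 2} \theta^{i-1} |a_i^J|, \qquad
|a_2^J| > r_2^2 + r_2 |a_1^J| + \sum_{i \ge 3} r_1^{2-i} |a_i^J|.
\label{eq:dom}
\end{equation}
We use the norm $\|w\| = \sum_i \theta^{i-1} |w_i|$, and write $\|\cdot\|_\Omega$ for the supremum norm on $\Omega$.

Let $\cU(\delta)$ be the set of maps $F : \R^n \to \R^n$, equal to $F_L$ on $x_1 \le 0$ and $F_R$ on $x_1 \ge 0$, where $F_L, F_R : \R^n \to \R^n$ are $C^2$ and agree on $\Sigma$, and $F_J - g_J$ and its first two derivatives are bounded by $\delta$. The pieces of the rescaled map $\mu^{-1} f^t(\mu z;\mu)$ differ from those of $g$ by $O(\mu)$ in the $C^2$ norm on any fixed ball, uniformly in $t$. Multiplying these differences by a fixed cut-off function gives a map $F_{t,\mu}$ that equals the rescaled map on $\Omega$ and lies in $\cU(\delta)$ when $\mu > 0$ is small.

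From now on $\delta$ is small and $F \in \cU(\delta)$. The letters $c$ and $C$ denote positive constants that are independent of $F$ and $\delta$, and may change from line to line. The set $\Omega$ is a trapping region for $F$, and $\Lambda_F = \bigcap_{k \ge 0} F^k(\Omega)$ is the union of the bi-infinite orbits in $\Omega$. Limits of orbits are orbits, so $\Lambda_F$ lies in any given neighbourhood of $\Lambda_g$ if $\delta$ is small enough.

\subsection{Two cone functions}

We describe hyperbolicity by indefinite Lyapunov functions, an idea of Lewowicz \cite{Le80}. Let
\[
N(w) = |w_1| - \sum_{i \ge 2} \theta^{i-1} |w_i|, \qquad
P(w) = r_2 |w_1| + |w_2| - \sum_{i \ge 3} r_1^{2-i} |w_i|.
\]
Notice $N$ is $1$-Lipschitz, $|N(w)| \le \|w\|$, and $N \le 0$ on $\Sigma$. Writing $\Theta(w) = \sum_{i \ge 3} \theta^{i-2} |w_i|$, we have
\begin{equation}
P(w) \ge 0 \quad \Longrightarrow \quad
\Theta(w) \le \theta r_1 \big( r_2 |w_1| + |w_2| \big) \le \tfrac{2}{15} |w_1| + \tfrac25 |w_2|.
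\label{eq:tail}
\end{equation}

\begin{lemma}
\label{le:cones}
There is $c_0 \in (0,1)$ such that, for all $z, z' \in \R^n$ and $w = z' - z$,
\begin{align}
N \big( F_J(z') - F_J(z) \big) &\ge N(w) + c_0 \|w\|, \label{eq:N} \\
P \big( F(z') - F(z) \big) &\ge r P(w) + c_0 \|w\|. \label{eq:P}
\end{align}
Both inequalities also hold with $DF_J(z) w$ as the argument on the left. If $a_1^J w_1 \le 0$ and $u \ge 0$, then
\begin{equation}
N \big( F_J(z') - F_J(z) - u e_1 \big) \ge N(w) + c_0 \|w\| + u.
\label{eq:fold}
\end{equation}
\end{lemma}

\begin{proof}
Since $(A_J w)_i = a_i^J w_1 + w_{i+1}$, with $w_{n+1} = 0$,
\begin{equation}
N(A_J w - u e_1) \ge |a_1^J w_1 + w_2 - u| - \sum_{i \ge 2} \theta^{i-1} |a_i^J| |w_1| - \Theta(w).
\label{eq:Nbasic}
\end{equation}
If $u = 0$, or if $u \ge 0$ and $a_1^J w_1 \le 0$, the first term on the right is at least $|a_1^J w_1| + u - |w_2|$. Then
\[
N(A_J w - u e_1) - N(w) - u \ge \Big( |a_1^J| - 1 - \sum_{i \ge 2} \theta^{i-1} |a_i^J| \Big) |w_1| + (\theta - 1) \big( |w_2| + \Theta(w) \big),
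\]
which is at least $c \|w\|$ by \eqref{eq:dom}.

Next, $g(z') - g(z) = \bar A w$ for some convex combination $\bar A$ of $A_L$ and $A_R$. Because $a_2^L$ and $a_2^R$ have the same sign, the first column $\bar a$ of $\bar A$ satisfies the second inequality in \eqref{eq:dom}. Using $|(\bar A w)_1| \ge |w_2| - |\bar a_1 w_1|$ and $|(\bar A w)_2| \ge |\bar a_2 w_1| - |w_3|$ we get
\[
P(\bar A w) \ge r_2^2 |w_1| + r_2 |w_2| - r_1 \sum_{i \ge 3} r_1^{2-i} |w_i| \ge r P(w) + c \|w\|.
\]
Replacing $g$ by $F$ changes the left-hand sides by $O(\delta \|w\|)$, which is absorbed for small $\delta$.
\end{proof}

We will use the following simple fact. Let $H$ be $N$ or $P$, and let $E$ be a subspace on which $H(v) \le -c \|v\|$. If $H(w) \ge 0$ and $v \in E$, then $C \|w - v\| \ge H(w) - H(v) \ge c \|v\|$. Hence, with a smaller constant,
\begin{equation}
\dist(w,E) \ge c \|w\|.
\label{eq:sep}
\end{equation}
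For example let $B$ be a product, possibly empty, of matrices $DF_J(z)$, and let $\ell(v) = (Bv)_1$. By \eqref{eq:N}, $|\ell(e_1)| \ge 1$ and $N(v) \le -c_0 \|v\|$ on $\ker \ell$. So there is $c_1 \in (0,1)$, independent of $B$, such that
\begin{equation}
\|\ell\| \ge 1, \qquad |\ell(w)| \ge c_1 \|\ell\| \|w\| \quad \text{whenever $N(w) \ge 0$}.
\label{eq:trans}
\end{equation}

\begin{lemma}
\label{le:geometry}
Let $z, z' \in \Lambda_F$ and $w = z' - z$. Then $P(w) \ge c \|w\|$ and
$c \|w\| \le \|F(z') - F(z)\| \le C \|w\|$. If also $z, z' \in \Sigma$, then $N(F(z') - F(z)) \ge 0$.
\end{lemma}

\begin{proof}
Let $w^k$ be the difference of bi-infinite orbits in $\Omega$ through the two points. By \eqref{eq:P}, $P(w^k) \ge r^j P(w^{k-j})$ for all $j \ge 0$, so $P(w^k) \ge 0$ by boundedness. Then \eqref{eq:P} gives $P(w^{k+1}) \ge c_0 \|w^k\|$, and the first two claims follow because $F$ and $P$ are Lipschitz. If $w_1 = 0$, then \eqref{eq:Nbasic} and \eqref{eq:tail} give $N(A_J w) \ge \frac35 |w_2| \ge \frac13 \|w\|$, and the last claim follows for $\delta \le \frac13$.
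\end{proof}

\subsection{Orbits with prescribed itineraries}

Let $\gamma = 1/(1 + c_0/2)$.

\begin{lemma}
\label{le:weighted}
Suppose $N(w^{k+1}) \ge N(w^k) + c_0 \|w^k\| - h_k$ for $k_0 \le k < k_1$, where $h_k \in \R$. Then for $k_0 \le j < k_1$,
\[
\frac{c_0}{2} \|w^j\| \le \sum_{k = k_0}^{k_1 - 1} \gamma^{|k-j|} h_k + \gamma^{k_1 - 1 - j} N(w^{k_1}) - \gamma^{j - k_0} N(w^{k_0}).
\]
\end{lemma}

\begin{proof}
Multiply the $k$th inequality by $\gamma^{|k-j|}$ and sum by parts. Consecutive weights differ by at most $\frac{c_0}{2} \gamma^{|k-j|}$, and $|N(w^k)| \le \|w^k\|$. So the interior terms use up at most half of $c_0 \sum_k \gamma^{|k-j|} \|w^k\|$.
\end{proof}

Given symbols $s_k \in \{L,R\}$, an {\em $s$-orbit} is a sequence with $z^{k+1} = F_{s_k}(z^k)$. It is an orbit of $F$ if each $z^k$ lies on the side of $\Sigma$ named by $s_k$.

\begin{lemma}
\label{le:sOrbit}
For each $(s_k)_{k \in \mathbb{Z}}$ there is a unique bounded $s$-orbit. For each $(s_k)_{k < 0}$ there is a unique bounded $s$-orbit $(z^k)_{k \le 0}$ with $z^0 \in \Sigma$. All of these are bounded by $C$. Moreover, if $z$ and $\tilde z$ are $s$-orbits of $F$ and $\tilde F \in \cU(\delta)$ on the time interval $[j-T,j+T]$, both bounded by $C$, then
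\begin{equation}
\|z^j - \tilde z^j\| \le C \Big( \gamma^T + \sup_k \|F_{s_k}(z^k) - \tilde F_{s_k}(z^k)\| \Big).
\label{eq:compare}
\end{equation}
This remains true if the interval is cut off at time $0 \ge j$ and $z^0, \tilde z^0 \in \Sigma$.
\end{lemma}

\begin{proof}
The bound \eqref{eq:compare} is Lemma \ref{le:weighted} applied to $\tilde z^k - z^k$. In the cut-off case the boundary term at time $0$ is non-positive, and $j=0$ follows from $j=-1$. Uniqueness follows on letting $T \to \infty$.

For existence fix $k_0 < k_1$. By \eqref{eq:N}, the first component of $F_{s_{k_1-1}} \circ \cdots \circ F_{s_{k_0}}(\lambda e_1)$ is a continuous function of $\lambda \in \R$ that does not decrease distances, so it has a zero. This gives an $s$-orbit with $N(z^{k_0}) \ge 0 \ge N(z^{k_1})$. Lemma \ref{le:weighted} with $w^k = z^k$ and $h_k = 2$ bounds it by $C$. Now take a convergent subsequence as $k_0 \to -\infty$, with either $k_1 \to \infty$ or $k_1 = 0$.
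\end{proof}

\subsection{Complexity and distortion}

The {\em itinerary of length $T$} of a point $x$ under $g$ is the word $s_0 \cdots s_{T-1}$, where $s_j = L$ if $g^j(x)_1 \le 0$ and $s_j = R$ otherwise. Bounds like the next one are known for piecewise-affine surface homeomorphisms \cite{Bu09}. We give a proof that works for all $n$.

\begin{lemma}
\label{le:complexity}
For each $T \ge 1$ there is $\eta_T > 0$ such that the points of any subset of $\Lambda_g$ of diameter at most $\eta_T$ have at most $25 T$ different itineraries of length $T$.
\end{lemma}

\begin{proof}
\myStep{1}{Obtain two sign rules.}
Suppose $w \ne 0$ and $w' = A_J w$ satisfy $P(w) \ge 0$, $P(w') \ge 0$, and $N(w') \le 0$. We claim
\begin{equation}
a_1^J w_1 w_2 < 0, \qquad a_2^J w_1 w'_2 > 0.
\label{eq:signs}
\end{equation}
If the first inequality failed, then \eqref{eq:Nbasic}, \eqref{eq:dom}, and \eqref{eq:tail} would give $N(w') \ge |w_1| + |w_2| - \Theta(w) > 0$, a contradiction. For the second, $N(w') \le 0$ and \eqref{eq:tail} give $|w'_1| \le 2 |w'_2|$. Using $P(w) \ge 0$, $w_2 = w'_1 - a_1^J w_1$, and $w_1 \ne 0$,
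\[
|w'_2 - a_2^J w_1| = |w_3| \le r_2^2 |w_1| + r_2 \big( |w'_1| + |a_1^J w_1| \big) < |a_2^J w_1| + |w'_2|.
\]
Thus $w'_2$ and $a_2^J w_1$ are non-zero and have the same sign.

\myStep{2}{Count itineraries near a point.}
By the Lebesgue number lemma it suffices to treat a neighbourhood of each $x^* \in \Lambda_g$. Take it so small that, for $j<T$, its $j$th image is on one side of $\Sigma$ whenever $g^j(x^*) \notin \Sigma$. Let $x \ne x^*$ be a point of $\Lambda_g$ in this neighbourhood, with itinerary $s$, and let $w^j = g^j(x) - g^j(x^*)$. Then $w^{j+1} = A_{s_j} w^j$, and $s_j$ is determined by $x^*$ and the sign of $w^j_1$. By Lemma \ref{le:geometry}, $w^j \ne 0$ and $P(w^j) \ge 0$.

The numbers $N(w^j)$ increase with $j$. Let $k$ be the last index in $[0,T]$ with $N(w^k) \le 0$, or $k=-1$ if there is none. For $j < k$, \eqref{eq:signs} shows that the sign of $w^{j+1}_2$ determines that of $w^j_1$, because $a_2^L a_2^R > 0$. This determines $s_j$, and then the sign of $w^j_2$. For $j > k$ we have $|w^j_2| < |w^j_1|$, so $w^{j+1}_1$ has the sign of $a_1^{s_j} w^j_1$. Therefore $s$ is determined by $k$, $s_k$, and the signs of $w^k_2$ and $w^{k+1}_1$. Including $x^*$ itself, there are at most $8(T+2) + 1 \le 25 T$ itineraries.
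\end{proof}

The last estimate is the only one that needs second derivatives. It is proved in Appendix \ref{app:proof}.

\begin{lemma}[bounded distortion]
\label{le:distortion}
Let $z^k$, $z^k + \bar w^k$, and $z^k + \tilde w^k$, for $0 \le k \le m$, be orbits of $F$ in $\Lambda_F$ with $\bar w^0, \tilde w^0 \ne 0$. Suppose that at each time $k < m$ the three points lie in a common closed half-space bounded by $\Sigma$. Suppose also that either
\begin{enumerate}
\item[(i)] $N(\bar w^0) \ge 0$ and $N(\tilde w^0) \ge 0$, or
\item[(ii)] all three orbits lie on $\Sigma$ at time $m$.
\end{enumerate}
Then $\|\bar w^m\| / \|\tilde w^m\| \ge c \, \|\bar w^0\| / \|\tilde w^0\|$, with $c$ independent of $m$.
\end{lemma}

\section{Orbits that avoid the switching manifold}
\label{sec:avoid}

Let $\cC = \{0,1\}^{\mathbb{N}}$, and write $\omega \wedge \omega'$ for the length of the longest common prefix of $\omega, \omega' \in \cC$. A {\em cylinder} is the set of all sequences with a given prefix. It splits into two {\em halves} according to the next symbol.

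\begin{definition}
Let $\kappa \in (0,1)$. A continuous one-to-one function $\zeta : \cC \to \R^n$ is {\em $\kappa$-regular} if
\[
\|\zeta(\omega') - \zeta(\omega)\| \ge \kappa \|\zeta(\omega'') - \zeta(\omega)\|
\qquad \text{whenever $\omega \wedge \omega' \le \omega \wedge \omega'' + 1$}.
\]
It is {\em unstable} if $N(\zeta(\omega') - \zeta(\omega)) \ge 0$ for all $\omega, \omega'$.
\end{definition}

For example, the standard parametrisation of a middle-thirds Cantor set is $\frac19$-regular. If $Z$ is a cylinder, each point of $\zeta(Z)$ is at least $\frac12 \diam \zeta(Z)$ from some other point of $\zeta(Z)$. Therefore, for $\kappa$-regular $\zeta$, the halves $Z_0$ and $Z_1$ of $Z$ satisfy
\begin{equation}
\diam \zeta(Z_0), \ \diam \zeta(Z_1), \ \dist \big( \zeta(Z_0), \zeta(Z_1) \big) \ \ge \ \tfrac{\kappa}{2} \diam \zeta(Z).
\label{eq:halves}
\end{equation}

Given $F$, $\zeta$, and $\ee, \eta > 0$, we call a pair $(Z,k)$ {\em good} if $\diam F^k \zeta(Z) > \eta$ and each set $F^j \zeta(Z)$, for $0 \le j < k$, lies either in $x_1 > \ee$ or in $x_1 < -\ee$.

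\begin{lemma}
\label{le:avoid}
Given $\kappa$ and $D > 0$ there exist $T \ge 1$, $\eta \in (0,D)$, and $\ee, \delta > 0$ with the following property. Let $F \in \cU(\delta)$ and let $\zeta : \cC \to \Lambda_F$ be $\kappa$-regular and unstable. If $(Z,k)$ is good, then $Z$ contains two disjoint cylinders $Z'$ and $Z''$ for which $(Z',k+T)$ and $(Z'',k+T)$ are good.
\end{lemma}

\begin{proof}
\myStep{1}{Choose the constants.}
Let $\psi = F^k \circ \zeta$ on $Z$. By \eqref{eq:N} it is unstable. By Lemma \ref{le:distortion}(i) it is $2\beta$-regular, for some $\beta \in (0,\frac12)$ that depends on $\kappa$ but not on $k$ or $F$. By \eqref{eq:halves}, for any $\rho' \le \eta$, each $\omega \in Z$ lies in a cylinder in $Z$ whose image under $\psi$ has diameter in $[\beta \rho', \rho']$.

For $T \ge 1$ let $l$ be the least integer with $2^l \ge 25 T^2 + 2$. Since $\beta^{-l}$ grows polynomially in $T$, we can fix $T$ so that
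\begin{equation}
\tfrac14 c_0 c_1 \beta^{l+2} (1 + c_0)^{T-1} > 1.
\label{eq:T}
\end{equation}
Fix $\eta < \min(D, \eta_T/3)$ and put $\Delta = \beta^{l+1} \eta$, $\rho = c_1 \Delta / 4$, and $\ee = \rho/2$. Take $\delta$ so small that $\Lambda_F$ lies within $\rho$ of $\Lambda_g$, and $\|F^j(x) - g^j(x)\| < \ee$ for all $x$ and all $j < T$.

\myStep{2}{Find two points far from all relevant hyperplanes.}
Take a cylinder $Z_* \subset Z$ with $\diam \psi(Z_*) \in [\beta \eta, \eta]$. Halve it $l$ times and pick a point from the image of each resulting cylinder. By \eqref{eq:halves} these $2^l$ points are pairwise at least $\Delta$ apart.

By Lemma \ref{le:complexity}, the points of $\Lambda_g$ within $\eta$ of $\psi(Z_*)$ have at most $25T$ itineraries $s$ of length $T$. For each of these, and each $0 \le j < T$, form the affine function
\[
\varphi(x) = \big( g_{s_{j-1}} \circ \cdots \circ g_{s_0}(x) \big)_1 ,
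\]
and let $\ell_\varphi$ be its linear part. There are at most $25 T^2$ such functions. By \eqref{eq:trans}, for each $\varphi$ at most one of our points has $|\varphi| < 2 \rho \|\ell_\varphi\|$. So two of the points have $|\varphi| \ge 2 \rho \|\ell_\varphi\|$ for every $\varphi$.

\myStep{3}{Iterate.}
Let $y$ be either of these points. On the closed ball of radius $\rho$ about $y$, each $\varphi$ has constant sign and $|\varphi| \ge \rho$. The ball contains a point of $\Lambda_g$, whose itinerary is on our list. By induction on $j$, the whole ball has this itinerary, and $|x_1| \ge \rho$ on its $j$th image under $g$ for all $j < T$. Hence each of the corresponding images under $F$ lies in $x_1 > \ee$ or in $x_1 < -\ee$.

Take a cylinder $Z' \subset Z$ with $y \in \psi(Z')$ and $\diam \psi(Z') \in [\beta \rho, \rho]$. By \eqref{eq:N}, the difference $w^0$ of two points in $\psi(Z')$ evolves with $N(w^1) \ge c_0 \|w^0\|$ and $N(w^{j+1}) \ge (1 + c_0) N(w^j)$ for $j<T$. Thus
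\[
\diam F^T \psi(Z') \ge c_0 (1 + c_0)^{T-1} \beta \rho > \eta
\]
by \eqref{eq:T}, so $(Z',k+T)$ is good. The two choices of $y$ give disjoint cylinders because $2 \rho < \Delta$.
\end{proof}

If $\diam \zeta(\cC) \ge D$ then $(\cC,0)$ is good. Applying Lemma \ref{le:avoid} repeatedly and intersecting nested cylinders, we obtain:
\begin{equation}
\parbox{0.82\textwidth}{if $(Z,k)$ is good, then for uncountably many $\omega \in Z$ the whole forward orbit of $\zeta(\omega)$ lies in $|x_1| > \ee$.}
\label{eq:uncountable}
\end{equation}

\section{Orbits that meet the switching manifold once}
\label{sec:once}

We first construct a Cantor set in $\Sigma$ whose backward orbits stay away from $\Sigma$. Lemma \ref{le:avoid} then selects points whose forward orbits do the same.

\begin{lemma}
\label{le:Cantor}
There exist $\delta, \ee_1, \kappa, D > 0$ and, for each $F \in \cU(\delta)$, a function $\xi_F : \cC \to \Lambda_F \cap \Sigma$ such that
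\begin{enumerate}
\item[(i)] each $\xi_F(\omega)$ has a backward orbit in $\Lambda_F$ with $|x_1| \ge \ee_1$ at all negative times,
\item[(ii)] $F \circ \xi_F$ is $\kappa$-regular and unstable, and its image has diameter at least $D$,
\item[(iii)] $\|\xi_F(\omega) - \xi_{\tilde F}(\omega)\| \le C \|F - \tilde F\|_\Omega$ for all $\omega \in \cC$ and $F, \tilde F \in \cU(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\myStep{1}{Find a horseshoe for $g$.}
Any non-empty product of the matrices $A_J$ maps the cone $N \ge 0$ into itself. So by Brouwer's theorem and \eqref{eq:N} it has an eigenvector with $N > 0$, and the eigenvalue has modulus greater than $1$. In particular a short segment through $X$ in such a direction lies in $\Lambda_g$. Apply \eqref{eq:uncountable}, with $F = g$, to a middle-thirds Cantor set in this segment. We obtain $\ee_0 > 0$ and uncountably many points of $\Lambda_g$ whose forward orbits lie in $|x_1| > \ee_0$. They have distinct infinite itineraries, as otherwise two bounded orbits would separate exponentially. Reduce $\ee_0$ so that the $\ee_0$-neighbourhood of $\Lambda_g$ lies in $\Omega$.

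Call a word {\em allowed} if it occurs in one of these itineraries. Fix $T_0$ with $C \gamma^{T_0} < \ee_0/2$, where $C$ is the constant in \eqref{eq:compare}. Form the directed graph whose vertices are the allowed words of length $2 T_0 - 1$, and in which each allowed word of length $2 T_0$ is an edge from its prefix to its suffix. This finite graph has uncountably many infinite paths, so some vertex is the base of two loops that begin with different edges. Traverse both loops, in either order, and record the last symbol of each edge. This gives distinct words $W_0$ and $W_1$, of equal length $q$, such that every subword of length $2 T_0$ in any concatenation of them is allowed.

Let $s$ be a bi-infinite concatenation. By \eqref{eq:compare}, each point $z^k$ of the bounded $s$-orbit of $g$ is within $\ee_0/2$ of a point of $\Lambda_g$ that lies on side $s_k$ with $|x_1| > \ee_0$. Hence this $s$-orbit is an orbit of $g$ in $\Lambda_g$, with $|x_1| > \ee_0/2$ throughout.

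\myStep{2}{Connect the horseshoe to $\Sigma$.}
The concatenation $\cdots W_0 W_0 \cdots$ gives a periodic orbit. Take a short segment $I$ through one of its points, in the direction of the unstable eigenvector. Then $I \subset \Lambda_g$, and the backward orbits of its points stay near the periodic orbit. Until they meet $\Sigma$, the forward images of $I$ are segments of exponentially growing length. As $\Omega$ is bounded, there is a first image that meets $\Sigma$, at a point $y^0$ say. This point has a backward orbit $(y^k)_{k<0}$ in $\Lambda_g$ with itinerary $\cdots W_0 W_0 S$, for some finite word $S$. Choose $\ee_1 \le \ee_0/4$ so that $|y^k_1| \ge 2 \ee_1$ for all $k < 0$.

\myStep{3}{Define $\xi_F$.}
Fix $T_1$ and $\delta$ so that $C(\gamma^{T_1} + \delta) < \ee_1$ in \eqref{eq:compare}. For $\omega \in \cC$ let
\[
s(\omega) = \cdots W_{\omega_3} W_{\omega_2} W_{\omega_1} W_0^{2 T_1} S,
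\]
ending at time $-1$. Let $(z^k)_{k \le 0}$ be the bounded $s(\omega)$-orbit of $F$ with $z^0 \in \Sigma$, and put $\xi_F(\omega) = z^0$. For each $j < 0$, the symbols of $s(\omega)$ at the negative times in $[j - T_1, j + T_1)$ agree either with a concatenation from Step 1 or with the itinerary of $y$. So by \eqref{eq:compare}, $z^j$ is within $\ee_1$ of a point of $\Lambda_g$ on side $s_j(\omega)$ with $|x_1| \ge 2 \ee_1$. Thus $z$ is a backward orbit of $F$ in $\Omega$, and (i) holds. Property (iii) and the continuity of $\xi_F$ also follow from \eqref{eq:compare}.

\myStep{4}{Verify regularity.}
Let $\omega' \ne \omega$ and $\omega \wedge \omega' \le \omega \wedge \omega'' + 1$. Put $l = \min(\omega \wedge \omega', \omega \wedge \omega'')$ and $m = |S| + (2 T_1 + l) q$. The three itineraries agree on $[-m,0)$, while $s(\omega)$ and $s(\omega')$ differ at some time in $[-m-2q,-m)$. At that time their orbits are at least $2 \ee_1$ apart. By Lemma \ref{le:geometry} they are at least $c$ apart at time $-m$, and they never coincide. The orbits for $\omega$ and $\omega''$ are at most $\diam \Omega$ apart at time $-m$. So Lemma \ref{le:distortion}(ii) shows that $\xi_F$ is regular, with a constant independent of $F$. Taking $\omega \wedge \omega' = 0$ and using Lemma \ref{le:geometry} bounds the diameter of its image from below. One more application of Lemma \ref{le:geometry} gives (ii).
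\end{proof}

\begin{proposition}
\label{pr:tips}
There exist $\delta, \ee > 0$ with the following property. For any $F_* \in \cU(\delta)$ and $M \ge 1$ there are disjoint compact sets $E_1, \ldots, E_M \subset \Sigma \setminus \{0\}$ and a number $\nu > 0$ such that every $F \in \cU(\delta)$ with $\|F - F_*\|_\Omega < \nu$ has, for each $i$, a bi-infinite orbit in $\Lambda_F$ with
\[
z^0 \in E_i, \qquad |z^k_1| > \ee \quad \text{for all $k \ne 0$}.
\]
\end{proposition}

\begin{proof}
Take the constants of Lemma \ref{le:avoid} for the values of $\kappa$ and $D$ in Lemma \ref{le:Cantor}, and use the smaller of the two values of $\delta$. For $F_*$ and $\zeta = F_* \circ \xi_{F_*}$, repeated use of Lemma \ref{le:avoid} gives $M+1$ good pairs $(Z_i,k)$ with disjoint cylinders. The compact sets $\xi_{F_*}(Z_i)$ are disjoint. Discard one of them so that the others miss $0$, and let the $E_i$ be small closed neighbourhoods of these in $\Sigma$.

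Goodness consists of finitely many strict inequalities on compact sets. So by Lemma \ref{le:Cantor}(iii), if $\nu$ is small, the pairs $(Z_i,k)$ are good for $F$ and $\zeta = F \circ \xi_F$, and $\xi_F(Z_i) \subset E_i$. Now apply \eqref{eq:uncountable} and Lemma \ref{le:Cantor}(i), and reduce $\ee$ below $\ee_1$.
\end{proof}

It is essential that $\delta$ and $\ee$ do not depend on $M$. We now fix them, reducing them if necessary so that the $\ee$-neighbourhood of $\Lambda_F$ lies in $\Omega$ for all $F \in \cU(\delta)$.

\section{Counting parameters}
\label{sec:count}

We say $F'$ {\em follows $F$ for time $m$} if for every orbit $(z^k)_{|k| \le m}$ of $F$ in $\Lambda_F$ there is an orbit $(z'^k)_{|k| \le m}$ of $F'$ with $\|z'^k - z^k\| < \ee$ for all $k$.

Given the sets $E_i$ of Proposition \ref{pr:tips}, choose continuous functions $\chi_i : \R^n \to [0,1]$, equal to $1$ on $E_i$, with disjoint supports contained in $\{ |x_1| < \ee \} \setminus \{0\}$. Adding $u_i \chi_i e_1$ to a map changes the height of its $i$th fold by $u_i$. The next result shows that these $M$ heights can be detected by observing orbits at the fixed resolution $\ee$. We write $|u| = \max_i |u_i|$.

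\begin{proposition}
\label{pr:moduli}
There is $C_* \ge 1$, depending only on $\gamma$ and $\ee$, with the following property. In the setting of Proposition \ref{pr:tips}, suppose $F, F' \in \cU(\delta)$ are within $\nu$ of $F_*$ on $\Omega$ and each follows the other for time $m \ge 1$. Then for all $u \in \R^M$,
\begin{equation}
|u| \le C_* \Big( \gamma^m + \Big\| F' - F - \sum_i u_i \chi_i e_1 \Big\|_\Omega \Big).
\label{eq:moduli}
\end{equation}
\end{proposition}

\begin{proof}
Denote the norm on the right by $\varrho$, and choose $i$ with $|u_i| = |u|$. By exchanging $F$ with $F'$ and $u$ with $-u$, we may assume $u_i \le 0$. Let $z$ be the orbit of $F$ through $E_i$ given by Proposition \ref{pr:tips}, let $z'$ be an orbit of $F'$ that follows it, and put $w^k = z'^k - z^k$. Then
\[
w^{k+1} = F'(z'^k) - F'(z^k) + (F' - F)(z^k).
\]
For $k \ne 0$ the points $z^k$ and $z'^k$ are on the same side of $\Sigma$, and all the functions $\chi_1,\ldots,\chi_M$ vanish at $z^k$. So by \eqref{eq:N},
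\[
N(w^{k+1}) \ge N(w^k) + c_0 \|w^k\| - \varrho .
\]
For $k = 0$ let $J$ be the side containing $z'^0$. Since $z^0 \in \Sigma$ and $a_1^R < 0 < a_1^L$, we have $a_1^J w^0_1 \le 0$ for either value of $J$. Also $(F'-F)(z^0)$ is within $\varrho$ of $-|u| e_1$. So by \eqref{eq:fold},
\[
N(w^1) \ge N(w^0) + c_0 \|w^0\| + |u| - \varrho .
\]
Lemma \ref{le:weighted} on $[-m,m]$ with $j = 0$ now gives
$0 \le -|u| + \frac{1+\gamma}{1-\gamma} \varrho + 2 \ee \gamma^{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose $\mu_0$ so that $F_{t,\mu} \in \cU(\delta)$ for all $t \in \cT$ and $\mu \in (0,\mu_0)$. In the norm $\|\cdot\|_\Omega$, the map $F_{t,\mu}$ is continuous in $(t,\mu)$ and locally Lipschitz in $\mu$, uniformly in $t$. It suffices to treat one family $G(y;p)$, with $p \in \R^d$. Call $(t,\mu,p)$ a {\em match} if $G_p$ models $f^t(\cdot;\mu)$ near $\Lambda(t,\mu)$. We divide the function $h$ of Definition \ref{df:model} by $\mu$, so that $h(K) = \Lambda_{F_{t,\mu}}$.

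\myStep{1}{Sort the matches into countably many types.}
For each match choose
\begin{itemize}
\item a finite union $Q$ of closed rational boxes with $K \subset \operatorname{int} Q$ and $Q \subset V$,
\item a closed rational box $\Pi \ni p$ such that $Q \times \Pi$ lies in the domain of $G$,
\item a polynomial map $\hat h$ with rational coefficients such that $\|h - \hat h\| < \ee/4$ on $Q$,
\item a rational $\rho > 0$ such that the $\rho$-neighbourhood of $K$ lies in $Q$, and $\hat h$ varies by less than $\ee/2$ between points of $Q$ less than $\rho$ apart.
\end{itemize}
There are only countably many {\em types} $(Q,\Pi,\hat h,\rho)$. Fix one, and let $\mathcal{B}$ be the set of matches of this type. Let $\Gamma \ge 2$ be a Lipschitz constant for $G$ on $Q \times \Pi$, and put
\[
\sigma = \frac{\log(1/\gamma)}{2 \log \Gamma} \in (0,1).
\]
Fix an integer $M > (d+1)/\sigma$. In the rest of the proof, constants may depend on the type and on the neighbourhood chosen in Step 3.

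\myStep{2}{Show that matches with nearby $p$ follow one another.}
Let $(t,\mu,p), (t',\mu',p') \in \mathcal{B}$, with corresponding maps $F, F'$ and functions $h, h'$. Suppose $m \ge 1$ satisfies
\begin{equation}
2 \Gamma^{2m} |p - p'| < \rho.
\label{eq:m}
\end{equation}
Given an orbit $(z^k)_{|k| \le m}$ of $F$ in $\Lambda_F$, choose $y \in K$ with $h(y) = z^{-m}$. Let $y^k = G_p^{k+m}(y)$ and $y'^k = G_{p'}^{k+m}(y)$. Then $y^k \in K$ and $h(y^k) = z^k$. By induction, $y'^k \in Q$ and
\[
|y'^k - y^k| \le (\Gamma + \cdots + \Gamma^{k+m}) |p - p'| < \rho \qquad \text{for $|k| \le m$}.
\]
Comparing both $h$ and $h'$ with $\hat h$ gives $\|h'(y'^k) - z^k\| < \ee$. In particular the points $h'(y'^k)$ lie in $\Omega$, so they form an orbit of $F'$. Thus $F'$ follows $F$ for time $m$, and by symmetry $F$ follows $F'$.

If $0 < |p - p'| < \rho/(2\Gamma^2)$, the largest $m$ satisfying \eqref{eq:m} has $\gamma^m \le C |p - p'|^\sigma$. If $p = p'$ then $m$ is arbitrary.

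\myStep{3}{Move the folds with polynomial terms.}
Fix any point $(t_*,\mu_*,p_*) \in \cT \times (0,\mu_0) \times \Pi$, and apply Propositions \ref{pr:tips} and \ref{pr:moduli} with $F_* = F_{t_*,\mu_*}$ and our value of $M$. Each $\chi_i$ vanishes at $0$. So by the Stone--Weierstrass theorem there are polynomials $\phi_i(z) = \sum_{|\alpha| \ge 2} \phi_{i,\alpha} z^\alpha$ with $\|\phi_i - \chi_i\|_\Omega < 1/(2 M C_*)$. They are linearly independent. Define finitely supported coefficient vectors $t^{(i)}$ by $t^{(i)}_\alpha = \phi_{i,\alpha} \mu_*^{1-|\alpha|}$. If $t' = t + \sum_i u_i t^{(i)}$, then on $\Omega$
\begin{equation}
F_{t',\mu} - F_{t,\mu} = \sum_i u_i \phi_i^\mu e_1, \qquad
\phi_i^\mu(z) = \sum_\alpha \phi_{i,\alpha} (\mu/\mu_*)^{|\alpha|-1} z^\alpha .
\label{eq:shift}
\end{equation}
Choose a compact neighbourhood $\mathcal{O}$ of $(t_*,\mu_*,p_*)$ in $\cT \times (0,\mu_0) \times \Pi$ on which $\|F_{t,\mu} - F_*\|_\Omega < \nu$, $\|\phi_i^\mu - \chi_i\|_\Omega < 1/(2 M C_*)$, and $|p - p_*| < \rho/(4 \Gamma^2)$.

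By Step 2 and \eqref{eq:moduli}, any two points of $\mathcal{B} \cap \mathcal{O}$ satisfy
\begin{equation}
|u| \le C |p - p'|^\sigma + C_* \Big\| F_{t',\mu'} - F_{t,\mu} - \sum_i u_i \chi_i e_1 \Big\|_\Omega
\qquad \text{for all $u \in \R^M$}.
\label{eq:closed}
\end{equation}
By continuity, \eqref{eq:closed} also holds on the closure $\mathcal{K}$ of $\mathcal{B} \cap \mathcal{O}$, which is compact.

\myStep{4}{Compare dimensions.}
Suppose two points of $\mathcal{K}$ have $t' = t + \sum_i u_i t^{(i)}$. By \eqref{eq:shift} the last term in \eqref{eq:closed} is at most $\frac12 |u| + C |\mu - \mu'|$. Hence
\[
|u| \le C \big( |p - p'| + |\mu - \mu'| \big)^\sigma .
\]
Let $\mathcal{K}_0$ be the projection of $\mathcal{K}$ to $\cT$. We have shown that the intersection of $\mathcal{K}_0$ with any $M$-dimensional plane parallel to $t^{(1)},\ldots,t^{(M)}$ is the image of a subset of $\R^{d+1}$ under a $\sigma$-H\"older function. So this intersection has Hausdorff dimension at most $(d+1)/\sigma < M$, and its $M$-dimensional Lebesgue measure is zero. The vectors $t^{(i)}$ involve only finitely many coordinates, so by Fubini's theorem the compact set $\mathcal{K}_0$ has measure zero. It is nowhere dense because non-empty open subsets of $\cT$ have positive measure.

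Countably many of the neighbourhoods $\mathcal{O}$ cover $\cT \times (0,\mu_0) \times \Pi$, and there are countably many types and families. The union $\mathcal{N}$ of the resulting sets $\mathcal{K}_0$ is meagre, has measure zero, and contains every $t$ that belongs to a match.
\end{proof}

\section{Remarks on the hypotheses}
\label{sec:remarks}

Some regularity in the parameters of the family is necessary. The space $\cT \times [0,\mu_0]$ is a continuous image of an interval, so there is a merely continuous one-parameter family that contains every map $f^t(\cdot;\mu)$. An exceptional set is also necessary, since one can take $f$ to be piecewise-linear and $t = 0$.

The obstruction comes from the way the attractor crosses the switching manifold. A compact hyperbolic set of $g$ that is disjoint from $\Sigma$ persists up to conjugacy, by classical structural stability. For $n = 1$ the map has only one fold, so there is no analogue of Proposition \ref{pr:tips}. We have used $a_2^L a_2^R > 0$ both to separate the folds and to bound the number of itineraries. The theorem therefore does not cover planar maps with $\delta_L \delta_R \le 0$, which include those arising from sliding motion.

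As in \cite{GlSi24}, the conjugacies we have considered are defined on open sets. The neighbourhood $V$ may be arbitrarily thin, but Step 2 of the proof of Theorem \ref{th:main} does use it. We have not excluded conjugacies that are defined only on the attracting sets themselves.

\section{Discussion}
\label{sec:conc}

Extended normal forms succeed in one dimension because finitely many quantities need to be matched, and each added term matches one more. For robust chaos in higher dimensions the attractor is folded in infinitely many places. We have shown that arbitrarily many of the folds can be moved independently by analytic terms, and that each movement is visible to a topological conjugacy. No finite list of coefficients can match them all, however small the distance from the bifurcation.

This does not affect the practical value of \eqref{eq:g}. By \eqref{eq:compare}, a rescaled orbit of $f$ is within $O(\mu)$ of the formal orbit of $g$ with the same itinerary, and trapping regions and expanding cones persist. What fails is the exact correspondence between the sets of orbits. A general theory of chaotic border-collision bifurcations must therefore either admit normal forms containing arbitrary functions, or use an equivalence weaker than topological conjugacy. Convergence of entropies and physical measures as $\mu \to 0$ is a natural candidate for the latter.

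\appendix

\section{Proof of Lemma \ref{le:distortion}}
\label{app:proof}

\begin{proof}
Let $s_k$ name the common half-space at time $k$, let $B_k = DF_{s_k}(z^k)$, and let $w$ stand for either $\bar w$ or $\tilde w$. Then
\[
w^{k+1} = B_k w^k + R^k, \qquad \|R^k\| \le \delta \|w^k\|^2 .
\]
Summing \eqref{eq:N} gives
\begin{equation}
c_0 \sum_{k \le i < m} \|w^i\| \le N(w^m) - N(w^k) \le C.
\label{eq:sum}
\end{equation}

\myStep{1}{Reduce the problem to finding suitable linear functionals.}
Suppose there are non-zero linear functionals $\ell_k$, depending only on the matrices $B_0,\ldots,B_{m-1}$, such that
\begin{equation}
\ell_k = \ell_{k+1} B_k, \qquad |\ell_k(w^k)| \ge c \|\ell_k\| \|w^k\| \quad \text{for $0 \le k \le m$}.
\label{eq:ell}
\end{equation}
Since $\|w^{k+1}\| \ge c \|w^k\|$ by Lemma \ref{le:geometry},
\[
|\ell_{k+1}(w^{k+1}) - \ell_k(w^k)| = |\ell_{k+1}(R^k)| \le C \delta \|w^k\| \, |\ell_{k+1}(w^{k+1})|.
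\]
By \eqref{eq:sum}, for small $\delta$ the ratio $|\ell_m(w^m)| / |\ell_0(w^0)|$ lies between $\frac12$ and $2$. So $\|w^m\| / \|w^0\|$ equals $\|\ell_0\| / \|\ell_m\|$ up to a bounded factor. This holds for both $\bar w$ and $\tilde w$, and the lemma follows.

In case (i) we have $N(w^k) \ge 0$ for all $k$. So by \eqref{eq:trans}, $\ell_k(v) = (B_{m-1} \cdots B_k v)_1$ satisfies \eqref{eq:ell}. It remains to treat case (ii).

\myStep{2}{Construct the functionals in case (ii).}
Let $S_k$ be the hyperplane on which the first component of $B_{m-1} \cdots B_k v$ vanishes, and let $K_k \subset S_k$ be the subspace on which the first two components vanish. By Lemma \ref{le:cones}, $N(v) \le -c \|v\|$ on $S_k$ and $P(v) \le -c \|v\|$ on $K_k$. In particular $K_k$ meets the span of $e_1$ and $e_2$ only at $0$, so it has codimension two.

Let $u^k = B_{k-1} \cdots B_0 e_1$. Then $N(u^k) > 0$, so by \eqref{eq:sep} the splitting $\R^n = S_k \oplus \R u^k$ has uniformly bounded projections. Put
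\[
\ell_m(v) = u^m_1 v_2 - u^m_2 v_1, \qquad \ell_k = \ell_m B_{m-1} \cdots B_k .
\]
The kernel of $\ell_k$ is $K_k \oplus \R u^k$. Hence the restriction of $\ell_k$ to $S_k$ has kernel $K_k$ and norm at least $c \|\ell_k\|$. By \eqref{eq:sep},
\begin{equation}
|\ell_k(v)| \ge c \|\ell_k\| \|v\| \qquad \text{for all $v \in S_k$ with $P(v) \ge 0$}.
\label{eq:onS}
\end{equation}

\myStep{3}{Show that $w^k$ is close to $S_k$.}
Write $w^k = v + \lambda e_1$ with $v \in S_k$, and for $k \le i \le m$ let $d^i = w^i - B_{i-1} \cdots B_k v$. Then $d^k = \lambda e_1$, $d^m \in \Sigma$, and $d^{i+1} = B_i d^i + R^i$. So by Lemma \ref{le:cones},
\[
|\lambda| = N(d^k) \le N(d^m) + \sum_{k \le i < m} \|R^i\| \le C \delta \sum_{k \le i < m} \|w^i\| \le C \delta \|w^k\|,
\]
where the last inequality uses \eqref{eq:sum} and $N(w^m) \le 0$. By Lemma \ref{le:geometry}, $P(w^k) \ge c \|w^k\|$, so $P(v) \ge 0$ for small $\delta$. Now \eqref{eq:onS} gives $|\ell_k(w^k)| \ge (c - C \delta) \|\ell_k\| \|w^k\|$, which is \eqref{eq:ell}.
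\end{proof}

\begin{thebibliography}{99}

\bibitem{BaYo98} S.~Banerjee, J.A.~Yorke, and C.~Grebogi. Robust chaos. {\em Phys. Rev. Lett.}, 80:3049--3052, 1998.

\bibitem{BoSt23} J.P.~Boro\'nski and S.~\v{S}timac. The pruning front conjecture, folding patterns and classification of H\'enon maps in the presence of strange attractors. arXiv:2302.12568, 2023.

\bibitem{Bu09} J.~Buzzi. Maximal entropy measures for piecewise affine surface homeomorphisms. {\em Ergodic Theory Dynam. Systems}, 29:1723--1763, 2009.

\bibitem{CvGu88} P.~Cvitanovi\'c, G.H.~Gunaratne, and I.~Procaccia. Topological and metric properties of H\'enon-type strange attractors. {\em Phys. Rev. A}, 38:1503--1520, 1988.

\bibitem{GhSi24} I.~Ghosh and D.J.W.~Simpson. Robust chaos in $\R^n$. arXiv:2410.22563, 2024.

\bibitem{GlSi21} P.A.~Glendinning and D.J.W.~Simpson. A constructive approach to robust chaos using invariant manifolds and expanding cones. {\em Discrete Contin. Dyn. Syst.}, 41:3367--3387, 2021. arXiv:1906.11969.

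\bibitem{GlSi24} P.A.~Glendinning and D.J.W.~Simpson. Extended normal forms for one-dimensional border-collision bifurcations. arXiv:2407.16865, 2024.

\bibitem{GoSh93} S.V.~Gonchenko, L.P.~Shil'nikov, and D.V.~Turaev. On models with non-rough Poincar\'e homoclinic curves. {\em Phys. D}, 62:1--14, 1993.

\bibitem{HaMa17} P.~Hazard, M.~Martens, and C.~Tresser. Infinitely many moduli of stability at the dissipative boundary of chaos. arXiv:1709.01045, 2017.

\bibitem{HuSa92} B.R.~Hunt, T.~Sauer, and J.A.~Yorke. Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. {\em Bull. Amer. Math. Soc.}, 27:217--238, 1992.

\bibitem{Is97} Y.~Ishii. Towards a kneading theory for Lozi mappings I: A solution of the pruning front conjecture and the first tangency problem. {\em Nonlinearity}, 10:731--747, 1997.

\bibitem{Ka00} V.Yu.~Kaloshin. Generic diffeomorphisms with superexponential growth of number of periodic orbits. {\em Comm. Math. Phys.}, 211:253--271, 2000.

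\bibitem{Le80} J.~Lewowicz. Lyapunov functions and topological stability. {\em J. Differential Equations}, 38:192--209, 1980.

\bibitem{Mi80} M.~Misiurewicz. Strange attractors for the Lozi mappings. {\em Ann. New York Acad. Sci.}, 357:348--358, 1980.

\bibitem{MiSt18} M.~Misiurewicz and S.~\v{S}timac. Lozi-like maps. {\em Discrete Contin. Dyn. Syst.}, 38:2965--2985, 2018.

\bibitem{Ne79} S.E.~Newhouse. The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms. {\em Publ. Math. IH\'ES}, 50:101--151, 1979.

\bibitem{NuYo92} H.E.~Nusse and J.A.~Yorke. Border-collision bifurcations including ``period two to period three'' for piecewise smooth systems. {\em Phys. D}, 57:39--57, 1992.

\bibitem{Pa78} J.~Palis. A differentiable invariant of topological conjugacies and moduli of stability. {\em Ast\'erisque}, 51:335--346, 1978.

\bibitem{RoWi73} R.C.~Robinson and R.F.~Williams. Finite stability is not generic. In M.M.~Peixoto, editor, {\em Dynamical Systems}, pages 451--462. Academic Press, 1973.

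\bibitem{Sc66} W.M.~Schmidt. On badly approximable numbers and certain games. {\em Trans. Amer. Math. Soc.}, 123:178--199, 1966.

\bibitem{Si16} D.J.W.~Simpson. Border-collision bifurcations in $\R^N$. {\em SIAM Rev.}, 58:177--226, 2016.

\bibitem{SiGl24} D.J.W.~Simpson and P.A.~Glendinning. Inclusion of higher-order terms in the border-collision normal form: Persistence of chaos and applications to power converters. {\em Phys. D}, 462:134131, 2024.

\end{thebibliography}

\end{document}
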